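\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathrm{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The Meemark--Samart identity for Mahler measures]{The Meemark--Samart identity for Mahler measures: its exact range and an extension to every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

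\begin{abstract}
Meemark and Samart related the Mahler measure of the non-tempered polynomial $a(x+1/x)+y+1/y+a^2-1$ to that of $(1+x)(1+y)(x+y)-(a^2-1)xy$ for $a$ on a real and an imaginary ray. We show that their identity holds for a complex number $a$ exactly when $|a|\ge 1$, and we compute the error, which is positive, for $0<|a|<1$. This is a special case of an inequality between Mahler measures in any number of variables and with arbitrary complex coefficients, whose cases of equality we characterize. As an application, we evaluate some Mahler measures in two and three variables in terms of $L$-values and logarithms.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
Let $\T^n$ be the unit torus in $\C^n$, with Haar probability measure $\mu$. For a nonzero Laurent polynomial $P$ in $n$ variables, we write
\[
\m(P)=\int_{\T^n}\log|P|\,\di\mu
\]
for its logarithmic Mahler measure. Our starting point is the pair of families
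\[
P_{a,c}=a\left(x+\frac1x\right)+y+\frac1y+c,\qquad Q_k=(1+x)(1+y)(x+y)-kxy.
\]
The second one is \emph{tempered}: the polynomials attached to the sides of its Newton polygon vanish only at roots of unity \cite{RV}. For many integers $k$, Boyd \cite{Boyd} conjectured that $\m(Q_k)$ is a rational multiple of $L'(E,0)$, where $E$ is the elliptic curve $Q_k=0$. The first family is non-tempered when $|a|\ne1$. The two are linked by the identity
\begin{equation}\label{E:MS}
\frac32\m(P_{a,a^2-1})=\m(Q_{a^2-1})+\log|a|,
\end{equation}
announced for real $a\ge1$ by Lal\'{i}n, Samart and Zudilin \cite{LSZ}. It is the main theorem of Meemark and Samart \cite[Thm.~2]{MS}, who state it for $a\ge 1$ and for $a=\sqrt{-r}$ with $r>0$, and who use it to settle Boyd's conjectures for $Q_k$ in conductor $30$. Following a method of Bertin and Zudilin \cite{BZ}, they differentiate both sides and apply identities between elliptic integrals of the first and third kind. Samart \cite{Samart20} later treated another curve in the $(a,c)$-plane in the same way, and gave a sufficient condition for such identities between elliptic integrals. We know of no treatment of \eqref{E:MS} away from the two axes.

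Our first result settles \eqref{E:MS} for every complex $a\ne0$. Put
\[
J(w)=\m\left(x+\frac1x+w\right)=\log\max_{\pm}\left|\frac{w\pm\sqrt{w^2-4}}{2}\right|.
\]
This is an even, continuous, nonnegative function on $\C$, and its zero set is $[-2,2]$.

\begin{theorem}\label{T:Main}
Let $a\in\C^\times$. The identity \eqref{E:MS} holds if and only if $|a|\ge1$. If $|a|<1$ and $\theta_a=\arccos\frac{1+|a|^2}{2}$, then
\begin{equation}\label{E:defect}
\frac32\m(P_{a,a^2-1})-\m(Q_{a^2-1})-\log|a|=\frac3\pi\int_0^{\theta_a}J\left(\frac{a^2-1+2\cos\theta}{a}\right)\di\theta>0.
\end{equation}
\end{theorem}

In particular, the range stated in \cite{MS} needs a correction, since \eqref{E:MS} is false for $a=\sqrt{-r}$ with $0<r<1$. For small $r$ this can be seen directly: the left-hand side is nonnegative, while the right-hand side tends to $-\infty$ as $r\to0$. We locate the problem in Remark~\ref{R:sign}. The applications in \cite{MS} all have $|a|\ge1$ and are not affected.

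We deduce Theorem~\ref{T:Main} from a much more general statement. Fix $n\ge2$ and nonzero complex numbers $a,b_1,\dots,b_n,c_1,\dots,c_n$, and let $N=\{1,\dots,n\}$. For $S\subseteq N$, \emph{the letter $T$ always denotes the complement $N\setminus S$}. Put
\[
\ell_S=\sum_{i\in S}b_ix_i,\qquad \ell_S^*=\sum_{i\in S}\frac{c_i}{x_i},\qquad
R_S=(a+\ell_T)(a+\ell_T^*)-\ell_S\ell_S^*.
\]
We abbreviate $\ell=\ell_N$, $\ell^*=\ell_N^*$ and $R=R_N=a^2-\ell\ell^*$. When $n=3$ and all $b_i,c_i$ equal $1$, we have
\begin{equation}\label{E:special}
R_{\{1,2\}}=P_{a,a^2-1}\left(x_3,-\frac{x_1}{x_2}\right),\qquad R(1,x,y)=-\frac{Q_{a^2-1}(x,y)}{xy}.
\end{equation}
The factor $3/2$ in \eqref{E:MS} arises because the three $2$-element subsets of $\{1,2,3\}$, each with weight $1/2$, cover every element exactly once.

\begin{definition}\label{D:frac}
A \emph{fractional partition} of $N$ is a family $\F$ of nonempty proper subsets of $N$, with weights $\lambda_S>0$, such that $\sum_{S\ni i}\lambda_S=1$ for every $i\in N$. We write $\Lambda=\sum_{S\in\F}\lambda_S$.

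An \emph{obstruction} for $S\in\F$ is a point $z\in(\C^\times)^n$ with $R(z)=0$ and $\ell_S(z)\ell_T(z)\ne0$ such that, for some $r>0$, we have $|z_i|=1$ for $i\in S$, $|z_i|=r$ for $i\in T$, and
\[
|\ell(z)/a|<r\le1\qquad\text{or}\qquad|\ell(z)/a|>r\ge1.
\]
\end{definition}

\begin{theorem}\label{T:Gen}
For every fractional partition of $N$ and all $a,b_i,c_i\in\C^\times$,
\begin{equation}\label{E:Gen}
\sum_{S\in\F}\lambda_S\,\m(R_S)\ \ge\ \m(R)+2(\Lambda-1)\log|a|.
\end{equation}
Equality holds if and only if no $S\in\F$ has an obstruction.
\end{theorem}

The difference between the two sides is computed exactly in \eqref{E:exact}. To make the condition for equality explicit, put
\[
\beta_S=\sum_{i\in S}|b_i|,\qquad \gamma_S=\max\Bigl\{0,\ 2\max_{i\in S}|b_i|-\beta_S\Bigr\}.
\]
By the polygon inequalities, $|\ell_S|$ maps $\T^n$ onto the interval $[\gamma_S,\beta_S]$.

\begin{theorem}\label{T:Range}
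Fix a fractional partition of $N$.
\begin{enumerate}
\item[(i)] Suppose that $b_i=c_i>0$ for all $i$. Then equality holds in \eqref{E:Gen} if and only if, for every $S\in\F$,
\[
\begin{cases}
|a|\ge\beta_T-\gamma_S&\text{if }a\in\R,\\
|a|^2\ge\beta_T^2-\gamma_S^2&\text{if }a\notin\R.
\end{cases}
\]
\item[(ii)] For complex coefficients, equality holds if $|a|\ge\sum|b_i|$ and $|a|\ge\sum|c_i|$. This is best possible for $n\ge3$: if $|a|<\sum|b_i|$, then the arguments of $a,b_1,\dots,b_n$ can be changed so that \eqref{E:Gen}, with $c_i=b_i$, is strict.
\end{enumerate}
\end{theorem}

The case $n=3$ gives a version of \eqref{E:MS} with three more parameters.

\begin{corollary}\label{Co:three}
For all $a,b_1,b_2,b_3\in\C^\times$,
\begin{multline*}
\frac12\sum_{k=1}^3\m\left(ab_k\Bigl(x+\frac1x\Bigr)+b_ib_j\Bigl(y+\frac1y\Bigr)+a^2+b_k^2-b_i^2-b_j^2\right)\\
\ge\m\left((b_1+b_2x+b_3y)\Bigl(b_1+\frac{b_2}x+\frac{b_3}y\Bigr)-a^2\right)+\log|a|,
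\end{multline*}
where $\{i,j,k\}=\{1,2,3\}$. If $0<b_1\le b_2\le b_3$, then equality holds exactly for the real $a$ with $|a|\ge b_1-b_2+b_3$ and the non-real $a$ with $|a|^2\ge b_3^2-(b_2-b_1)^2$.
\end{corollary}

Every member $P_{\alpha,\kappa}$ of the two-parameter family with $\alpha\ne0$ occurs here: take $b_1=b_2=1$, $ab_3=\alpha$ and $a^2+b_3^2=\kappa+2$. For positive coefficients and $a\ge b_1+b_2+b_3$, a relation of this shape is familiar in statistical mechanics, where the star--triangle relation expresses the free energy of a triangular lattice through those of three square lattices. See Baxter \cite[Ch.~11]{Baxter}, and the local formula of Boutillier, de Tili\`ere and Raschel \cite{BTR} for massive Laplacians. We claim no novelty in that regime.

With all coefficients equal to $1$, we obtain analogues of Theorem~\ref{T:Main} in every dimension. For $1\le j\le n$, let
\[
U_{n,j,a}=\Bigl(a+\sum_{i>j}x_i\Bigr)\Bigl(a+\sum_{i>j}\frac1{x_i}\Bigr)-\Bigl(\sum_{i\le j}x_i\Bigr)\Bigl(\sum_{i\le j}\frac1{x_i}\Bigr),
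\]
a Laurent polynomial in $x_1,\dots,x_n$. The equation $U_{n,n,a}=0$ defines the Calabi--Yau pencil considered by Shinder and Vlasenko \cite{SV}, which for $n=4$ is a family of $K3$ surfaces studied by Bertin \cite{Bertin08}.

\begin{corollary}\label{Co:equal}
For $1\le j<n$ and $a\in\C^\times$,
\begin{equation}\label{E:equal}
\m(U_{n,j,a})\ge\frac jn\,\m(U_{n,n,a})+\frac{2(n-j)}{n}\log|a|.
\end{equation}
For $j\ge2$, equality holds if and only if $|a|\ge n-j$. For $j=1$, it holds exactly for the real $a$ with $|a|\ge n-2$ and the non-real $a$ with $|a|^2\ge n(n-2)$.
\end{corollary}

Combining this with evaluations from \cite{MS,Bertin08,Bertin12} gives the following formulas, which we have not found in the literature.

\begin{corollary}\label{Co:L}
Let $E$ be an elliptic curve over $\Q$ of conductor $30$, let $\chi_{-3}=\left(\frac{-3}{\cdot}\right)$, and let $f_{12}$ be the weight $3$ newform $\eta(2\tau)^3\eta(6\tau)^3$. Then
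\begin{align*}
\m\bigl((2+x+y)(2+x^{-1}+y^{-1})-1\bigr)&=\tfrac13L'(E,0)+\tfrac43\log2,\\
\m\bigl((5+x+y)(5+x^{-1}+y^{-1})-1\bigr)&=\tfrac53L'(E,0)+\tfrac43\log5,\\
\m\bigl(x+x^{-1}+2-(1+y+z)(1+y^{-1}+z^{-1})\bigr)&=\tfrac65L'(\chi_{-3},-1),
\end{align*}
and, for $j=1,2,3$,
\[
\m(U_{4,j,2})=\tfrac j2L'(f_{12},0)+\tfrac{4-j}{2}\log2,\qquad
\m(U_{4,j,4})=2jL'(f_{12},0)+(4-j)\log2.
\]
\end{corollary}

Our proofs involve no elliptic integrals and no differentiation with respect to a parameter. We integrate a regulator form over parallel circles in $\T^n$ and average. The result is linear in the direction of the circles, and a residue formula converts it into $\m(R_S)-\m(R)$, up to an error of constant sign. This step was suggested by the symmetry of local heights on toric varieties \cite{Maillot}, and the form of \eqref{E:Gen} is modelled on the fractional subadditivity of entropy \cite{MT}; neither theory is needed below. Theorem~\ref{T:Gen} is proven in Section~\ref{S:gen}, Theorems~\ref{T:Main} and \ref{T:Range} in Section~\ref{S:range}, and the corollaries in Section~\ref{S:cor}.

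\section{Proof of Theorem~\ref{T:Gen}}\label{S:gen}

We write $\langle h\rangle$ for the mean of a function $h(t)$ over the circle $|t|=1$. For $p\in\C$, let $\chi(p)$ be $1$, $1/2$ or $0$ according as $|p|<1$, $|p|=1$ or $|p|>1$. Let $\hat p=p$ if $|p|\le1$ and $\hat p=1/\bar p$ otherwise, and put
\[
K_p(t)=\frac{1-|\hat p|^2}{|t-\hat p|^2}.
\]
This is the Poisson kernel at $\hat p$ if $|p|\ne1$, and it is zero if $|p|=1$. For $|t|=1$ and $t\ne p$, a direct calculation gives
\begin{equation}\label{E:Poisson}
\Re\frac{t}{t-p}=\frac12+\frac{1-|p|^2}{2|t-p|^2}=\frac12+\Bigl(\chi(p)-\frac12\Bigr)K_p(t).
\end{equation}

\subsection{The inequality}
For nonzero rational functions $f(t)$ and $g(t)$, define
\[
I(f,g)=\left\langle\log|f|\,\Re\frac{tg'}{g}-\log|g|\,\Re\frac{tf'}{f}\right\rangle.
\]
This converges absolutely by \eqref{E:Poisson}. Up to the factor $2\pi$, it is the integral of the regulator form $\log|f|\,\di\arg g-\log|g|\,\di\arg f$ over the unit circle. The next lemma is the standard residue formula for this form (cf.\ \cite{RV}). We include a proof because we must allow zeros on the circle.

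\begin{lemma}\label{L:res}
If no point of $\C$ is a zero or pole of both $f$ and $g$, then
\[
I(f,g)=\sum_{\ord_pg\ne0}\chi(p)\ord_p(g)\log|f(p)|-\sum_{\ord_pf\ne0}\chi(p)\ord_p(f)\log|g(p)|,
\]
where $p$ runs over $\C$.
\end{lemma}
\begin{proof}
Both sides are antisymmetric and turn products into sums in each argument. If $f$ is constant, the claim follows from $\langle\Re\frac t{t-p}\rangle=\chi(p)$. So we may assume that $f=t-q$ and $g=t-p$ with $p\ne q$, and we must show that $I(f,g)=(\chi(p)-\chi(q))\log|p-q|$.

On the circle, $\log|t-q|=\log^+|q|+\log|1-\overline{\hat q}\,t|$. By \eqref{E:Poisson} and the Poisson formula,
\[
\left\langle\log|t-q|\,\Re\frac t{t-p}\right\rangle=\chi(p)\log^+|q|+\Bigl(\chi(p)-\frac12\Bigr)\log|1-\overline{\hat q}\,\hat p|.
\]
Therefore
\[
I(f,g)=\chi(p)\log^+|q|-\chi(q)\log^+|p|+(\chi(p)-\chi(q))\log|1-\overline{\hat q}\,\hat p|.
\]
This vanishes if $\chi(p)=\chi(q)$. If $\chi(p)>\chi(q)$, then $|p|\le1\le|q|$ and $\overline{\hat q}\,\hat p=p/q$, so
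\[
I(f,g)=\chi(q)\log|q|+(\chi(p)-\chi(q))\log|p-q|,
\]
and $\chi(q)\log|q|=0$. The remaining case follows by antisymmetry.
\end{proof}

For $t\in\C^\times$, let $t^Tx$ be the point obtained from $x$ by multiplying the coordinates $x_i$ with $i\in T$ by $t$. Let $S$ be a nonempty proper subset of $N$. We call $x\in\T^n$ \emph{$S$-generic} if the four numbers
\[
A=\ell_T(x),\qquad A^*=\ell_T^*(x),\qquad B=\ell_S(x),\qquad B^*=\ell_S^*(x)
\]
are nonzero. Almost every $x$ is $S$-generic. For such an $x$, we factor
\begin{align}
R(t^Tx)&=a^2-(At+B)\Bigl(\frac{A^*}t+B^*\Bigr)=-\frac{AB^*}{t}(t-t_1)(t-t_2),\label{E:Rt}\\
R_S(s^Tx)&=(a+As)\Bigl(a+\frac{A^*}s\Bigr)-BB^*=\frac{aA}{s}(s-s_1)(s-s_2).\label{E:Rs}
\end{align}
All four roots are nonzero, and $t_k\ne-B/A$ because \eqref{E:Rt} equals $a^2$ at that point. The substitution $s=-at/(At+B)$ gives $a+As=aB/(At+B)$, and hence
\[
R_S(s^Tx)=\frac{B}{At+B}\,R(t^Tx).
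\]
This M\"obius transformation therefore matches the roots, with multiplicities, and we number them so that
\begin{equation}\label{E:st}
s_k=-\frac{at_k}{At_k+B}=-\frac{at_k}{\ell(t_k^Tx)}\qquad(k=1,2).
\end{equation}
Define
\begin{equation}\label{E:d}
d_S(x)=\sum_{k=1}^2\left(\chi(t_k)\log^+|s_k|+(1-\chi(t_k))\log^+\frac1{|s_k|}\right),\qquad\delta_S=\int_{\T^n}d_S\,\di\mu.
\end{equation}
Clearly $d_S\ge0$. Replacing $x$ by $u^Tx$ with $|u|=1$ divides all four roots by $u$, so it does not change $d_S$.

\begin{lemma}\label{L:dec}
There are real numbers $\phi_1,\dots,\phi_n$ with sum $\m(R)-2\log|a|$ such that, for every nonempty proper subset $S$ of $N$,
\[
\m(R_S)-2\log|a|=\sum_{i\in S}\phi_i+\delta_S.
\]
\end{lemma}
\begin{proof}
Let $\vartheta_i=x_i\,\partial/\partial x_i$, and define almost everywhere on $\T^n$
\[
\omega_i=\log\left|\frac{\ell}{a}\right|\Re\frac{\vartheta_iR}{R}-\log\left|\frac R{a^2}\right|\Re\frac{\vartheta_i\ell}{\ell},\qquad\omega_T=\sum_{i\in T}\omega_i.
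\]
Since $R$ and $\ell$ are homogeneous of degrees $0$ and $1$, Euler's identity gives
\begin{equation}\label{E:Euler}
\omega_1+\dots+\omega_n=-\log|R/a^2|.
\end{equation}
For an $S$-generic $x$, put $f(t)=(At+B)/a$ and $g(t)=R(t^Tx)/a^2$. Then $\omega_T(t^Tx)$ is the integrand of $I(f,g)$.

We first show that $\omega_T$ is integrable. The function
\[
M(x)=1+\bigl|\log|A|\bigr|+\bigl|\log|A^*|\bigr|+\bigl|\log|B|\bigr|+\bigl|\log|B^*|\bigr|
\]
is integrable on $\T^n$. The coefficients in \eqref{E:Rt} and \eqref{E:Rs} are bounded, and the extreme ones are $-AB^*,-A^*B$ and $aA,aA^*$. Hence $\log|t_k|$ and $\log|s_k|$ are $O(M(x))$, uniformly in $x$. So is $\log|f(t_k)|=\log|t_k/s_k|$, and $\delta_S$ is finite.

Let $h$ be a polynomial of degree at most $2$ with $|h|\le C$ on the circle, where $C\ge1$. Then $\bigl|\log|h|\bigr|\le2\log C-\log|h|$ there. Subharmonicity of $\log|h|$, or of $\log|t^2h(1/t)|$ when $|p|>1$, now gives
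\[
\bigl\langle K_p\,\bigl|\log|h|\bigr|\bigr\rangle\le2\log C-\log|h(p)|+2\log^+|p|.
\]
We apply this to $h=f$ with $p=t_k$, and to $h=tg$ with $p=-B/A$, for which $h(p)=p$. In each case the right-hand side is $O(M(x))$. By \eqref{E:Poisson},
\[
\left|\Re\frac{tg'}g\right|\le\frac{K_{t_1}+K_{t_2}}2,\qquad\left|\Re\frac{tf'}f\right|\le\frac{1+K_{-B/A}}2,
\]
so that
\[
\bigl\langle|\omega_T(t^Tx)|\bigr\rangle\le O(M(x))+\tfrac12\bigl\langle\bigl|\log|g|\bigr|\bigr\rangle.
\]
Since $\log|R|$ is integrable and $\mu$ is invariant under $x\mapsto t^Tx$ for $|t|=1$, it follows that $\omega_T$ is integrable. Taking $T=\{i\}$, we may thus define $\phi_i=-\int\omega_i\,\di\mu$. By \eqref{E:Euler}, the $\phi_i$ have the required sum.

Next we apply Lemma~\ref{L:res}. The function $g$ has zeros $t_1,t_2$ and a simple pole at $0$, and it equals $1$ at the zero of $f$. Hence
\[
I(f,g)=-\log\left|\frac Ba\right|+\sum_k\chi(t_k)\log\left|\frac{t_k}{s_k}\right|.
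\]
On the other hand, Jensen's formula gives
\begin{align*}
\bigl\langle\log|R(t^Tx)|\bigr\rangle&=\log|A^*B|-\sum_k\chi(t_k)\log|t_k|,\\
\bigl\langle\log|R_S(t^Tx)|\bigr\rangle&=\log|aA^*|+\sum_k\log^+\frac1{|s_k|}.
\end{align*}
Combining the last three formulas, we find
\[
\bigl\langle\log|R_S(t^Tx)|-\log|R(t^Tx)|-\omega_T(t^Tx)\bigr\rangle=\sum_k\left(\log^+\frac1{|s_k|}+\chi(t_k)\log|s_k|\right)=d_S(x).
\]
Integration over $x\in\T^n$ yields $\m(R_S)-\m(R)+\sum_{i\in T}\phi_i=\delta_S$, which is the assertion.
\end{proof}

Multiply the identity of Lemma~\ref{L:dec} by $\lambda_S$ and sum over $S\in\F$. Each $\phi_i$ receives total weight $1$, so
\begin{equation}\label{E:exact}
\sum_{S\in\F}\lambda_S\,\m(R_S)-\m(R)-2(\Lambda-1)\log|a|=\sum_{S\in\F}\lambda_S\delta_S\ge0.
\end{equation}
This proves \eqref{E:Gen}.

\subsection{The cases of equality}
In view of \eqref{E:exact}, the following lemma completes the proof of Theorem~\ref{T:Gen}.

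\begin{lemma}\label{L:obs}
We have $\delta_S=0$ for all $S\in\F$ if and only if no $S\in\F$ has an obstruction.
\end{lemma}
\begin{proof}
If $\delta_S>0$, then for some $S$-generic $x$ and some $k$ we have $|t_k|\le1<|s_k|$ or $|t_k|\ge1>|s_k|$. By \eqref{E:st}, the point $z=t_k^Tx$ is an obstruction, with $r=|t_k|$.

Conversely, suppose that $\delta_S=0$ for all $S\in\F$. Let $X$ be the set of $x\in\T^n$ which, for every $S\in\F$, are $S$-generic and satisfy $d_S(x)=0$. It has full measure, so it is dense. Assume that some $S_0\in\F$, with complement $T_0$, has an obstruction $z=r^{T_0}x^0$, where $x^0\in\T^n$. We first treat the case $|\ell(z)/a|<r\le1$.

The function $t\mapsto R(t^{T_0}x^0)$ vanishes at $r$. It is not identically zero, as it equals $a^2$ at $t=-\ell_{S_0}(x^0)/\ell_{T_0}(x^0)$. Choose $x^{(m)}\in X$ tending to $x^0$. By Hurwitz's theorem, for large $m$ there are zeros $t^{(m)}$ of $t\mapsto R(t^{T_0}x^{(m)})$ which tend to $r$. By \eqref{E:st}, the corresponding roots $s^{(m)}$ satisfy $|s^{(m)}|\to r|a/\ell(z)|>1$. Since $d_{S_0}(x^{(m)})=0$, we must have $|t^{(m)}|>1$ for large $m$. Hence $r=1$ and $z=x^0$.

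Now choose $0<\varepsilon<1$ and an open neighbourhood $W$ of $x^0$ in $\T^n$ such that $|\ell(t^Tx)|<|at|$ whenever $x\in W$, $|t-1|<\varepsilon$ and $S\in\F$. Suppose that $x\in W$ is $S$-generic and $d_S(x)=0$. A root with $|t_k-1|<\varepsilon$ then has $|s_k|>1$, and hence $|t_k|>1$, which implies $\Re\frac1{1-t_k}<\frac12$. So both roots satisfy
\begin{equation}\label{E:bound}
t_k\ne1,\qquad\Re\frac1{1-t_k}\le\frac1\varepsilon.
\end{equation}
On $W_0=\{x\in W: R(x)\ne0\}$, consider the continuous functions
\[
\rho_S=\Re\sum_{i\in T}\frac{\vartheta_iR}{R}\qquad(S\in\F).
\]
At an $S$-generic point, \eqref{E:Rt} gives $\rho_S=-1+\sum_k\Re\frac1{1-t_k}$. Thus $\rho_S\le2/\varepsilon$ on $X\cap W$, and by density on all of $W_0$. For each $i$, the sets $S\in\F$ with $i\notin S$ have total weight $\Lambda-1$. So $\sum_S\lambda_S\rho_S=0$ by Euler's identity, and therefore $\rho_{S_0}$ is also bounded below on $W_0$.

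Finally, let $u_m=t^{(m)}/|t^{(m)}|$ and $y^{(m)}=u_m^{T_0}x^{(m)}$. These points are $S_0$-generic, satisfy $d_{S_0}(y^{(m)})=0$, and tend to $x^0$. By \eqref{E:bound}, they lie in $W_0$ for large $m$. One of the two roots attached to $y^{(m)}$ is $|t^{(m)}|$, so
\[
\rho_{S_0}(y^{(m)})\le\frac1\varepsilon+\frac1{1-|t^{(m)}|}\longrightarrow-\infty.
\]
This is a contradiction.

If $|\ell(z)/a|>r\ge1$, the same argument applies with the inequalities reversed. We get $|t^{(m)}|<1$ and $r=1$, and \eqref{E:bound} becomes $\Re\frac1{1-t_k}\ge-1/\varepsilon$. The $\rho_S$ are then bounded below, and hence above, while $\rho_{S_0}(y^{(m)})\to+\infty$.
\end{proof}

\section{Explicit ranges and proof of Theorem~\ref{T:Main}}\label{S:range}

\subsection{Positive coefficients}
When $b_i=c_i>0$, the integrand in \eqref{E:d} has a closed form for every complex $a$.

\begin{lemma}\label{L:pos}
Suppose that $b_i=c_i>0$ for all $i$. Let $x$ be $S$-generic, and put $p=|\ell_T(x)|$ and $q=|\ell_S(x)|$. Then
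\[
d_S(x)=\begin{cases}
2J\left(\dfrac{a^2+p^2-q^2}{ap}\right)&\text{if }p^2-q^2>|a|^2,\\[2mm]
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
Here $A^*=\bar A$ and $B^*=\bar B$. After multiplying $t$ and $s$ by the unimodular numbers $Aq/(Bp)$ and $A/p$, we may assume that $A=A^*=p$ and $B=B^*=q$ in \eqref{E:Rt}--\eqref{E:st}. Then
\[
t_1t_2=s_1s_2=1,\qquad s_1+s_2=-w,\qquad\text{where }w=\frac{a^2+p^2-q^2}{ap}.
\]
If $|s_1|=1$, then $d_S(x)=0=J(w)$, and there is nothing to prove. Otherwise, number the roots so that $|s_1|>1$, and write $s=s_1$ and $t=t_1$. Since $J(w)=\log|s|$ and $1-\chi(1/t)=\chi(t)$, we have $d_S(x)=2\chi(t)J(w)$.

From \eqref{E:st} and $(pt+q)(p/t+q)=a^2$, we get $pt+q=-at/s$ and $p+qt=-as$. Subtracting the squared moduli gives
\[
(p^2-q^2)(1-|t|^2)=|a|^2\bigl(|s|^2-|t/s|^2\bigr),
\]
which can be rewritten as
\[
(p^2-q^2-|a|^2)(1-|t|^2)=|a|^2\bigl(|s|^2-1\bigr)\bigl(1+|t/s|^2\bigr).
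\]
The right-hand side is positive. Hence $\chi(t)=1$ if $p^2-q^2>|a|^2$, and $\chi(t)=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Range}(i)]
We keep the notation of the last proof. Suppose that $p^2-q^2>|a|^2$. If $a\notin\R$, then
\[
\Im w=\frac{\Im a}{p}\left(1-\frac{p^2-q^2}{|a|^2}\right)\ne0,
\]
so $J(w)>0$. If $a\in\R$, then $J(w)>0$ is equivalent to $|w|>2$, that is, to $(p-|a|)^2>q^2$. As $p>|a|$, this means $p-q>|a|$. Note also that $p-q>|a|$ implies $p^2-q^2>|a|^2$.

Thus $d_S(x)>0$ exactly when $p^2-q^2>|a|^2$ for non-real $a$, and exactly when $p-q>|a|$ for real $a$. These are open conditions on $x$, so $\delta_S>0$ if and only if the relevant one holds somewhere on $\T^n$. Since $\ell_T$ and $\ell_S$ involve disjoint sets of variables, both $p^2-q^2$ and $p-q$ attain their maxima at $(p,q)=(\beta_T,\gamma_S)$. The result now follows from \eqref{E:exact}.
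\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Take $n=3$ and $b_i=c_i=1$, and let $\F$ consist of the three $2$-element subsets, each with weight $1/2$. By \eqref{E:special}, \eqref{E:exact} and symmetry,
\[
\frac32\m(P_{a,a^2-1})-\m(Q_{a^2-1})-\log|a|=\frac32\delta_{\{1,2\}}.
\]
Since $\beta_T=1$ and $\gamma_S=0$, Theorem~\ref{T:Range}(i) shows that this vanishes for $|a|\ge1$ and is positive for $|a|<1$. In Lemma~\ref{L:pos} we have $p=1$ and $q^2=2-2\cos\theta$, with $\theta$ uniformly distributed on $[0,\pi]$. For $|a|<1$, the condition $p^2-q^2>|a|^2$ reads $\theta<\theta_a$. This gives \eqref{E:defect}.
\end{proof}

\begin{remark}\label{R:sign}
For $a=\sqrt{-r}$, the proof of \cite[Lem.~10]{MS} differentiates $\log(Z+\sqrt{Z^2-4})$ with respect to $r$, where $Z=2+(2\cos\theta-r-1)^2/r$. The derivative is
\[
\operatorname{sign}(r+1-2\cos\theta)\,\frac{2\cos\theta+r-1}{r\sqrt{4r+(r+1-2\cos\theta)^2}},
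\]
and the sign factor is omitted there. This is harmless for $r\ge1$. For $r<1$, the sign is negative precisely on the range $0\le\theta<\theta_a$ which appears in \eqref{E:defect}.
\end{remark}

\begin{remark}
No change of constants can repair \eqref{E:MS} on an open subset of the unit disc. Indeed, $P_{a,a^2-1}(x,y)$ is a monic quadratic in $a$. So $\m(P_{a,a^2-1})$ is the logarithmic potential of a positive measure, whose support is the set of its roots as $(x,y)$ runs over $\T^2$. Every $a$ with $|a|\le1$ is such a root: take $x+1/x=-2\Re a$ and $y+1/y=1+|a|^2$. Hence $\m(P_{a,a^2-1})$ is not harmonic on any nonempty open subset of the disc. On the other hand, $\log|a|$ and $\m(Q_{a^2-1})$ are harmonic outside $[-3,3]$, by \eqref{E:special}.
\end{remark}

\subsection{Complex coefficients}
\begin{proof}[Proof of Theorem~\ref{T:Range}(ii)]
Suppose that $|a|\ge\sum|b_i|$ and $|a|\ge\sum|c_i|$, and that $z$ is an obstruction. If $|\ell(z)/a|>r\ge1$, we contradict the bound $|\ell(z)|\le r\sum|b_i|$. If $|\ell(z)/a|<r\le1$, then $|\ell^*(z)|=|a^2/\ell(z)|>|a|/r$, which contradicts $|\ell^*(z)|\le r^{-1}\sum|c_i|$. So equality holds by Theorem~\ref{T:Gen}.

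Now let $n\ge3$ and $|a|<\sum|b_i|$. We have $\Lambda>1$, because $n=\sum\lambda_S|S|<n\Lambda$. Hence some $S\in\F$ omits an index at which $|b_i|$ is largest, and then $\gamma_S\le\beta_T$. Together with $|a|<\beta_T+\beta_S$, this allows us to take $p=\beta_T$ and a positive $q\in[\gamma_S,\beta_S]$ such that
\[
|a|<p+q,\qquad q<|a|+p.
\]
Since $n\ge3$, one of the intervals $[\gamma_T,\beta_T]$ and $[\gamma_S,\beta_S]$ has positive length. Moving $p$ or $q$ slightly inside its interval, we may also assume that $p\ne|a|+q$. If $p>|a|+q$, then part (i) shows that \eqref{E:Gen} is strict when $a$ and the $b_i=c_i$ are all taken positive.

Otherwise $|a|,p,q$ are the sides of a nondegenerate triangle. For $\sigma>1$ close to $1$, we can then find complex numbers with $u_1+p+v_1=u_2+p+v_2=0$ and
\[
|u_1|=|a|/\sigma,\qquad|v_1|=q\sigma,\qquad|u_2|=|a|\sigma,\qquad|v_2|=q/\sigma.
\]
Choose the argument of $a$ so that $a^2=u_1u_2$, and choose $\zeta$ with $\zeta^2q^2=v_1v_2$, so that $|\zeta|=1$. Let $b_i=c_i$ be equal to $|b_i|$ for $i\in T$ and to $\zeta|b_i|$ for $i\in S$. Pick $x\in\T^n$ with $\sum_{i\in T}|b_i|x_i=p$ and $\sum_{i\in S}|b_i|x_i=q$. Put $t=\zeta q/v_1$ and $z=t^Tx$. Then
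\[
\ell(z)=pt+\zeta q=-tu_1,\qquad\ell^*(z)=p/t+\zeta q=-u_2/t.
\]
Thus $R(z)=0$ and $|\ell(z)/a|=\sigma^{-2}<\sigma^{-1}=|t|<1$. So $z$ is an obstruction, and \eqref{E:Gen} is strict.
\end{proof}

\section{Special cases and proofs of the corollaries}\label{S:cor}

\begin{proof}[Proof of Corollary~\ref{Co:three}]
Apply Theorem~\ref{T:Gen} with $n=3$, $c_i=b_i$ and the three $2$-element subsets, each with weight $1/2$. In the variables $x=x_k$ and $y=-x_i/x_j$, the polynomial $R_{\{i,j\}}$ is the $k$th one on the left-hand side. This gives the inequality.

Suppose that $0<b_1\le b_2\le b_3$, and put $e_i=b_1+b_2+b_3-2b_i$. Then $e_1\ge e_2\ge e_3$ and $e_2>0$. For $S=\{i,j\}$, we have $\beta_T-\gamma_S=\min\{e_i,e_j\}$ and $\beta_T^2-\gamma_S^2=e_ie_j$. The largest values are $e_2=b_1-b_2+b_3$ and $e_1e_2=b_3^2-(b_2-b_1)^2$, so Theorem~\ref{T:Range}(i) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Co:equal}]
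Take $b_i=c_i=1$, and let $\F$ consist of all $j$-element subsets, each with weight $\binom{n-1}{j-1}^{-1}$. Then $\Lambda=n/j$ and $\m(R_S)=\m(U_{n,j,a})$ for all $S\in\F$, so \eqref{E:Gen} becomes \eqref{E:equal}. In Theorem~\ref{T:Range}(i) we have $\beta_T=n-j$, while $\gamma_S=0$ for $j\ge2$ and $\gamma_S=1$ for $j=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Co:L}]
By \eqref{E:special}, we have $\m(U_{3,3,a})=\m(Q_{a^2-1})$. It is proven in \cite[Thm.~5]{MS} that $\m(Q_3)=L'(E,0)$ and $\m(Q_{24})=5L'(E,0)$. So the first two formulas are the cases $(n,j,a)=(3,1,2)$ and $(3,1,5)$ of equality in \eqref{E:equal}.

For $n=4$, the substitution $(x_1,x_2,x_3,x_4)=(1,x,xy,xyz)$ shows that $\m(U_{4,4,a})=\m(V_{a^2-4})$, where
\[
V_k=x+\frac1x+y+\frac1y+z+\frac1z+xy+\frac1{xy}+yz+\frac1{yz}+xyz+\frac1{xyz}-k.
\]
Bertin proved that
\[
\m(V_{-3})=\frac85L'(\chi_{-3},-1),\qquad\m(V_0)=2L'(f_{12},0),\qquad\m(V_{12})=8L'(f_{12},0).
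\]
The first formula is \cite[Thm.~1.1]{Bertin12}. For the other two, see \cite{Bertin08} and the summary in \cite[Sect.~3]{Samart13}. By Corollary~\ref{Co:equal}, equality holds in \eqref{E:equal} for $(n,j,a)=(4,3,1)$, and for $n=4$, $j\in\{1,2,3\}$, $a\in\{2,4\}$. These cases give the remaining formulas.
\end{proof}

\section{Concluding remarks}
Lemma~\ref{L:dec} contains more than \eqref{E:exact}. It shows that every linear relation between the indicator functions of subsets of $N$, with coefficients of either sign, gives a relation between the numbers $\m(R_S)-2\log|a|$ with an explicit error. For general complex coefficients, Theorem~\ref{T:Gen} describes the cases of equality by a semi-algebraic condition, but we have put this condition in closed form only in the situations of Theorem~\ref{T:Range}. We also prove no new case of Boyd's conjectures: the $L$-values in Corollary~\ref{Co:L} enter through known evaluations. The formula $\m(V_{-3})=\frac85L'(\chi_{-3},-1)$ is now equivalent to the third formula of that corollary, whose polynomial has separated variables. It would be interesting to evaluate Mahler measures in the pencil $U_{n,n,a}$ for $n\ge5$ by working with the simpler polynomials $U_{n,n-1,a}$.

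\end{document}
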